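# The twisted kink beyond one loop: all-order expansion and the critical radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the ground state energy of the twisted $\phi^4$ model on $S^1$ to all orders at weak coupling, with proven remainder estimates. Above the critical radius the known 1-loop mass of the twisted kink is shown to be exact up to $O(\lambda)$. The 2-loop term is obtained from the Green function of the $n=2$ Lamé equation, without using its eigenvalues. Near the critical radius the loop expansion is replaced by an expansion in $\lambda^{1/3}$, which we compute through order $\lambda^{4/3}$. Its leading term is a level of a two-dimensional quartic oscillator and removes the cusp of the 1-loop energy.

## 1 Introduction

A double-well field with antiperiodic boundary conditions on a circle of length $R$ has two classical regimes. Below the critical radius $R_0=\pi/m$ its energy is minimized by $\phi=0$, and above it by an elliptic kink [1, 2]. Pawellek [3] computed the 1-loop energy in both regimes. He found a cusp at $R_0$, suggested that higher loops smooth it, and left their size open.

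The twisted sector has since been studied by Hamiltonian truncation [4], and the normal modes of moving twisted kinks are known [5]. On the infinite line, collective coordinates [6] and the method of Evslin and Guo [7] give a formal loop expansion, and the 2-loop kink mass has been evaluated [8].

Rigorous results stop earlier. Bellissard, Fröhlich and Gidas bounded the soliton mass [9]. Stuart derived the 1-loop shift for the limiting dynamics of the spatially cut-off model [10]. Aida proved the 1-loop formula for the lowest eigenvalue, with error $o(1)$, when there are finitely many nondegenerate classical minima [11]. This hypothesis fails for every $R\ge R_0$: the minima form a circle for $R>R_0$, and the Hessian is degenerate at $R_0$.

We work with the full Hamiltonian, without an ultraviolet cutoff, and prove two results.

- For each $R>R_0$ and each total momentum, the lowest eigenvalue has a complete asymptotic expansion in $\lambda$, equation (5.8). Its first two terms are the energy of [3], and the third is (5.10).
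- For $R-R_0=O(\lambda^{2/3})$ it has a complete, uniform expansion in $\lambda^{1/3}$, equation (5.15). In particular, the error of the 1-loop formula at $R_0$ is of exact order $\lambda^{1/3}$.

To our knowledge the finite-radius formulas (5.10) and (5.15) are new, and the loop expansion of a $\phi^4$ kink energy has not previously been proved to be asymptotic.

Both proofs combine a lower bound on the second eigenvalue with approximate eigenvectors, as in Simon's finite-dimensional analysis [12]. For the kink, the main step turns the non-normalizable formal states of [7] into Hilbert space vectors by a momentum projection of Peierls–Yoccoz type [13]. Treating soft modes exactly is an idea from finite-size theory [14]. It has also been used at the analogous bifurcation in thermal activation [15].

## 2 The twisted model

We first collect the classical facts needed later and then define the Hamiltonian. We set $m=1$, so that $R_0=\pi$, and write $g=\sqrt\lambda$. Units are restored by $E\to mE(mR,\lambda/m^2)$. Spatial integrals run over $[0,R]$, and $\|\cdot\|$ is the $L^2$ norm. The letter $C$ denotes positive constants independent of $g$.

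### 2.1 Classical solutions

An antiperiodic static field $\phi=v/g$ has energy $S(v)/\lambda$, where

$$S(v)=\int\Big[\tfrac12v'^2+\tfrac14(v^2-1)^2\Big]dx .\tag{2.1}$$

For $R>\pi$ the kink is

$$f(x)=\sqrt{\frac{2k^2}{1+k^2}}\;\mathrm{sn}\Big(\frac{x}{\sqrt{1+k^2}},k\Big),\qquad R=2\sqrt{1+k^2}\,\mathbf K(k).\tag{2.2}$$

It satisfies $f''=f^3-f$ and $f'^2=c-f^2+\frac12f^4$, with $c=2k^2/(1+k^2)^2$. We put

$$M=\|f'\|^2=\frac{4\,[(1+k^2)\mathbf E(k)-(1-k^2)\mathbf K(k)]}{3(1+k^2)^{3/2}} .\tag{2.3}$$

The translates of $f$ are the only minimizers of $S$. Indeed, the field equation gives

$$S(v)-S(f)=\tfrac12\langle v,(-\partial^2+f^2-1)v\rangle+\tfrac14\|v^2-f^2\|^2 .\tag{2.4}$$

The operator here has the eigenfunctions $\mathrm{cn}$ and $\mathrm{sn}$, with eigenvalues $-k^2/(1+k^2)$ and $0$. Each has one zero in $[0,R)$, so they are the two lowest antiperiodic eigenfunctions [16]. Since translation by $R$ reverses the sign of $v$, some translate of $v$ is orthogonal to $\mathrm{cn}$. For that translate, (2.4) is nonnegative and vanishes only at $\pm f$.

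### 2.2 Fluctuations

The Hessian at $f$ is the $n=2$ Lamé operator

$$L=-\partial^2+2+U,\qquad U=3f^2-3 .\tag{2.5}$$

Let $u_j$ be its real normalized antiperiodic eigenfunctions and $\nu_j^2$ the eigenvalues. Counting zeros again, the lowest two are $u_0=f'/\sqrt M$ and $u_1\propto\mathrm{sn}\,\mathrm{dn}$, with $\nu_0=0$ and $\nu_1^2=3k^2/(1+k^2)$.

Let $\rho$ be the $L^2$ distance from $v$ to the translates of $f$. For every $K$,

$$S(v)-S(f)\ge\rho^2/C\qquad\text{if }\|v\|_{H^1}\le K .\tag{2.6}$$

For small $\rho$, translate $v$ so that $v=f+w$ with $w\perp u_0$ and $\|w\|=\rho$. The quadratic term is at least $\nu_1^2\rho^2/2$. The cubic term is $O(\rho^{5/2})$, because $\|w\|_\infty\le C\rho^{1/2}$. For $\rho$ bounded away from zero, (2.6) follows from the compact embedding of $H^1$ and the lower semicontinuity of $S$.

### 2.3 The Hamiltonian

The Fourier modes have momenta $p_n=\pi n/R$ with $n$ odd. Let $H_0$ be the free Fock Hamiltonian with frequencies $\bar\omega_n=(p_n^2+2)^{1/2}$, and let $\mathcal N$ be the number operator. We normal order with respect to the mass $\sqrt2$ on the infinite line. With $\kappa=\sqrt{\omega^2+2}$, this gives

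$$H=H_0+E_C+\int:\!\Big[\frac\lambda4\phi^4-\frac32\phi^2+\frac1{4\lambda}\Big]\!:dx,\qquad E_C=\frac1\pi\int_0^\infty\ln(1+e^{-R\kappa})\,d\omega .\tag{2.7}$$

The Wick powers are the limits of $\phi_\Lambda^2-z_\Lambda$ and $\phi_\Lambda^4-6z_\Lambda\phi_\Lambda^2+3z_\Lambda^2$. Here $\phi_\Lambda$ contains the modes $|n|\le\Lambda$, and

$$z_\Lambda=\sum_{|n|\le\Lambda}\frac1{2R\bar\omega_n}-z,\qquad z=\frac1\pi\int_0^\infty\frac{\tanh(R\kappa/2)-1}{2\kappa}\,d\omega .\tag{2.8}$$

Thus $:\!\phi^2\!:$ has expectation $z$ in the Fock vacuum.

The translation generator $T=\int\phi'\,\delta/\delta\phi$ commutes with $H$. Its eigenvalues are $ip_\ell=i\pi\ell/R$ with $\ell\in\mathbb Z$. We denote the lowest eigenvalue of $H$ in the sector $\ell$ by $E_\ell(R,\lambda)$.

## 3 Spectral bounds

This section lists the standard results we use and then bounds $H$ from below by a Schrödinger operator in finitely many variables.

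**(i)** $H$ is essentially self-adjoint on $\mathcal C=\mathrm{Dom}\,H_0\cap C^\infty(\mathcal N)$. It is bounded below and has compact resolvent. Its ground state is unique and positive, so the ground state energy is $E_0$. Wick monomials with smooth coefficients preserve $C^\infty(\mathcal N)$ [17].

**(ii)** Let $\tilde L=-\partial^2+2+\tilde U$ be strictly positive, with $\tilde U$ bounded, real and symmetric. Add the Fock-ordered form $\frac12\langle\phi,\tilde U\phi\rangle$ to $H_0$. In an equivalent Fock representation, the result is the second quantization of $\tilde L^{1/2}$ plus the constant

$$\frac1{2\pi}\int_0^\infty\big[\ln\det(1+\tilde UG^0_\omega)-\mathrm{Tr}\,\tilde UG^0_\omega\big]d\omega,\qquad G^0_\omega=(-\partial^2+\kappa^2)^{-1}.\tag{3.1}$$

The new vacuum has covariance $\frac12\tilde L^{-1/2}$. The spaces $C^\infty(\mathcal N)$ and $\mathcal C$ are the same in both representations [18].

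**(iii)** Let $H_G$ be a free Hamiltonian with vacuum energy zero and frequencies at least $\omega_*$. For a multiplication operator $Y$ and $t\ge2/\omega_*$,

$$H_G+Y\ge-t^{-1}\ln\langle e^{-tY}\rangle ,\tag{3.2}$$

where the average is taken in the Gaussian vacuum measure [19].

**(iv)** A polynomial $Y$ of degree at most four in a Gaussian field satisfies $\langle Y^4\rangle\le C\langle Y^2\rangle^2$ and $\mathrm{Prob}(|Y|\ge s\langle Y^2\rangle^{1/2})\le Ce^{-\sqrt s/C}$ [17].

Now split $\phi=\phi_<+\chi$, where $\phi_<$ contains the modes $|n|\le N$ and $N$ is odd. Put $v=g\phi_<$ and $\omega_n^2=p_n^2-1$. We assume that $R$ lies in a compact subset of $(0,\infty)$ and that $\omega_n\ge|n|/C$ for $|n|>N$.

Let $H_>$ be the free Hamiltonian of $\chi$ with frequencies $\omega_n$, the lowest being $\omega_*=\omega_{N+2}$. Write $[\chi^j]$ for Wick powers in its vacuum. Reordering (2.7) gives

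$$H=-\tfrac12\nabla^2+\frac{S(v)}{g^2}+A_N+\tfrac32d_N\|v\|^2+\tfrac34g^2Rd_N^2+H_>+\frac1g\int v^3\chi+Y(v),\tag{3.3}$$

where $\nabla$ acts on $\phi_<$ and

$$Y(v)=\int\Big(\tfrac32(v^2+g^2d_N)[\chi^2]+gv[\chi^3]+\tfrac14g^2[\chi^4]\Big),$$

$$A_N=E_C-\tfrac32Rz+\frac12\sum_n\Big(1_{|n|>N}\,\omega_n-\bar\omega_n+\frac3{2\bar\omega_n}\Big),\qquad d_N=z+\frac1{2R}\sum_n\Big(\frac{1_{|n|>N}}{\omega_n}-\frac1{\bar\omega_n}\Big).\tag{3.4}$$

For large $N$ we have $A_N=O(N^2)$ and $d_N=O(\ln N)$.

Suppose that $g\le1$ and $g|d_N|\le1$. Appendix A proves

$$H\ge-\tfrac12\nabla^2+\mathcal V(v)+\tfrac12H_> ,\tag{3.5}$$

where either of two expressions for $\mathcal V$ may be used at each $v$. If $\|v\|_\infty$ is bounded by a fixed constant, we may take

$$\mathcal V=\frac{S(v)}{g^2}+A_N+\tfrac32d_N\|v\|^2+\tfrac34g^2Rd_N^2-\frac{2\|\Pi_>v^3\|^2}{g^2\omega_*^2}-\frac C{\omega_*}\big(\|v\|_\infty^2+g^2+g^2|d_N|\big)^2,\tag{3.6}$$

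with $\Pi_>$ the projection on $|n|>N$. For every $v$ we may take

$$\mathcal V=\frac1{g^2}\Big(\tfrac12\|v'\|^2-\tfrac12\|v\|^2+\frac R4+\frac{\|v\|^4}{8R}\Big)+A_N-C\ln^2\frac{2+\|v\|_\infty}g .\tag{3.7}$$

The constants do not depend on $N$.

## 4 Construction of the Green function

At one loop the spectral discriminant suffices. At two loops we need the kernel $G_\omega$ of $(L+\omega^2)^{-1}$, which we obtain by Hermite's product method [16].

Put $Q=3f^2-1+\omega^2$. A product $X$ of two solutions of $\psi''=Q\psi$ obeys $X'''=4QX'+2Q'X$. This equation has the first integral $4W^2=X'^2-2XX''+4QX^2$. Inserting a quadratic polynomial in $f^2$, and evaluating $W^2$ at $x=0$, we find

$$X=\omega^4+\tfrac32\omega^2(2-f^2)+\tfrac92f'^2,\qquad W^2=\omega^2\big(\omega^4+3\omega^2+\tfrac92c\big)\big(\omega^4+2\omega^2-3+6c\big).\tag{4.1}$$

For $\omega>0$ the function $X$ is positive and periodic, and $\sqrt X\exp(\pm W\!\int dx/X)$ are the Bloch solutions. Define

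$$\theta(x,y)=W\Big|\int_y^x\frac{dx'}{X(x')}\Big|,\qquad\theta=\theta(R,0).$$

Antiperiodicity and the unit jump of the derivative give, for $|x-y|\le R$,

$$G_\omega(x,y)=\sqrt{X(x)X(y)}\;\frac{\sinh\big(\theta/2-\theta(x,y)\big)}{2W\cosh(\theta/2)} .\tag{4.2}$$

This expression is even in $W$, so no branch has to be chosen. The antiperiodic discriminant is $\Delta=4\cosh^2(\theta/2)$, and Hill's formula [16] reads $\det(1+UG_\omega^0)=\Delta/(4\cosh^2(R\kappa/2))$.

Consider the quadratic Hamiltonian $H_2=H_0+E_C+\frac12\int U:\!\eta^2\!:$ of a fluctuation $\eta$. Write $\eta=\xi u_0+\eta_\perp$. The Hilbert space factorizes as $L^2(\mathbb R,d\xi)\otimes\mathcal H_\perp$, and

$$H_2=-\tfrac12\partial_\xi^2+H_\perp .$$

Apply (ii) to $H_2+\frac12\xi^2$. It shows that $H_\perp$ has a Gaussian ground state $\Omega$, the gap $\nu_1$, and the ground state energy

$$E^{(1)}=\frac1{2\pi}\int_0^\infty\Big[\ln\Delta-R\kappa-\frac1{2\kappa}\int U\,dx\Big]d\omega .\tag{4.3}$$

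Integration by parts turns (4.3) into the renormalized energy of [3], whose subtraction constants are $r_0=-R$ and $r_1=\frac12\int U$. The two renormalization schemes therefore agree.

The Euclidean propagator of $\eta_\perp$ is

$$\mathcal G(t;x,y)=\sum_{j\ge1}\frac{u_j(x)u_j(y)}{2\nu_j}e^{-\nu_j|t|}=\frac1\pi\int_0^\infty\cos\omega t\,\Big[G_\omega(x,y)-\frac{f'(x)f'(y)}{M\omega^2}\Big]d\omega .\tag{4.4}$$

By the resolvent identity, the bracket differs from $G^0_\omega$ by an operator $H^{-1}\to H^1$ of norm $O((1+\omega^2)^{-1})$. The cutoff can thus be removed, uniformly in $x$, in the tadpole $I(x)=\langle\Omega,:\!\eta_\perp(x)^2\!:\Omega\rangle$. We obtain

$$I(x)=\frac1\pi\int_0^\infty\Big[\frac{X(x)\tanh(\theta/2)}{2W}-\frac{f'(x)^2}{M\omega^2}-\frac1{2\kappa}\Big]d\omega .\tag{4.5}$$

By (4.1), $I$ is a quadratic polynomial in $f^2$. Hence $L^{-1}(fI)$ follows in closed form from

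$$Lf=2f^3,\qquad Lf^3=-3f^5+8f^3-6cf,\qquad L(f+xf'+R\,\partial_Rf)=2f .\tag{4.6}$$

The three functions on which $L$ acts here are antiperiodic and odd, so they are orthogonal to $u_0$.

## 5 The higher-order contributions

We treat first a fixed radius $R>R_0$, then the neighbourhood of $R_0$, and finally $R<R_0$. The integer $\ell$ is fixed throughout.

### 5.1 Lower bound in the sector $R>R_0$

Choose an odd $N\sim\ln^2g$, and let $f_N$ be the low-mode part of $f$. Since $f$ is analytic, $f-f_N$ and its derivatives are $O(g^\infty)$, that is, smaller than every power of $g$. From now on $\rho$ is the distance from $v$ to the translates of $f_N$.

For $\|v\|_{H^1}>K$ with $K$ large, (3.7) gives $g^2\mathcal V\ge S(f)+1$. For $\|v\|_{H^1}\le K$ we have $\|\Pi_>v^3\|\le C\rho+O(g^\infty)$, and (3.6) gives

$$\mathcal V\ge g^{-2}\big[S(v)-CN^{-2}\rho^2\big]+A_N+\tfrac32d_N\|v\|^2-o(1).\tag{5.1}$$

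Together with (2.6), this shows that $\mathcal V-S(f)/g^2\ge g^{-1/2}/C$ wherever $\rho\ge g^{3/4}$.

Localize with a quadratic partition of unity depending on $\rho/g^{3/4}$. It is translation invariant, and the IMS localization error [12] is $O(g^{1/2})$. Only the tube $\rho\le2g^{3/4}$ remains to be considered. There we use the coordinates

$$\phi_<=(f_N/g+\eta)(\cdot+a),\qquad a\in\mathbb R/2R\mathbb Z,\qquad\eta\perp u_0,\qquad\|\eta\|\le2g^{-1/4},$$

where $\eta$ contains only low modes. The volume element is a constant times $(1+O(g^{3/4}))\,da\,d\eta$. Since $\|\eta\|_\infty\le C\sqrt N\|\eta\|$, the cubic term of $S(v)/g^2$ is $O(g^{1/4}\sqrt N)=o(1)$. Therefore

$$\mathcal V\ge\frac{S(f)}{g^2}+A_N+\tfrac32d_N\|f\|^2+\tfrac12\langle\eta,(L-CN^{-2})\eta\rangle-o(1).\tag{5.2}$$

A wave function of definite momentum is determined by its values at $a=0$, and $|\nabla\psi|\ge|\nabla_\eta\psi|$. By the min-max principle, we can compare with an $N$-dimensional harmonic oscillator.

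Let $L_N$ be the compression of $L$ to the low modes, and $L_N^\perp\ge\nu_1^2$ its further compression to $u_0^\perp$. The term $CN^{-2}$ changes the two lowest oscillator levels by $O(1/N)$. The volume element changes them by $O(g^{3/4}N^2)$. Up to $o(1)$, the first level is therefore at least $\frac12\mathrm{Tr}\sqrt{L_N^\perp}$, and the second is at least this plus $\nu_1$.

Because $Lf_N'=O(g^\infty)$, we have $\mathrm{Tr}\sqrt{L_N^\perp}=\mathrm{Tr}\sqrt{L_N}+o(1)$. Testing $H_2\ge E^{(1)}$ on states whose high modes are in the vacuum of $H_>$ gives

$$\tfrac12\mathrm{Tr}\sqrt{L_N}+A_N+\tfrac32d_N\|f\|^2\ge E^{(1)} .$$

These bounds are uniform in the momentum of the low modes. Exciting a high mode in (3.5) costs at least $\omega_*/2$, which tends to infinity. The second eigenvalue $E_\ell'$ of $H$ in the sector $\ell$, counted with multiplicity, thus obeys

$$E_\ell'\ge S(f)/\lambda+E^{(1)}+\nu_1-o(1).\tag{5.3}$$

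### 5.2 Expansion in the sector $R>R_0$

The shift $\phi=f/g+\eta$ is unitary and preserves $\mathcal C$. It gives

$$\hat H:=H-S(f)/g^2=H_2+gV_3+g^2V_4,\qquad V_3=\int f:\!\eta^3\!:,\qquad V_4=\tfrac14\int:\!\eta^4\!: ,$$

$$T=J\partial_\xi+\xi B+T_\perp,\qquad J=\frac{\sqrt M}g-\langle u_0',\eta_\perp\rangle,\qquad B=\Big\langle u_0',\frac\delta{\delta\eta_\perp}\Big\rangle,\qquad T_\perp=\Big\langle\eta_\perp',\frac\delta{\delta\eta_\perp}\Big\rangle .\tag{5.4}$$

Put $\gamma(\xi)=e^{-\xi^2/2}$. Appendix B constructs subspaces $\mathcal D'_\perp\subset\mathcal D_\perp\subset\mathcal H_\perp$ with the following properties.

- The operators $J$, $B$ and $T_\perp$ preserve both spaces. Wick monomials in $\eta_\perp$ preserve $\mathcal D_\perp$, and $H_\perp$ maps $\mathcal D_\perp'$ to $\mathcal D_\perp$.
- $\Omega\in\mathcal D'_\perp$, and the reduced resolvent of $H_\perp$ at $E^{(1)}$ maps $\mathcal D_\perp$ to $\mathcal D'_\perp$.
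- For $\psi\in\mathcal D'_\perp$, the vectors $\xi^j\gamma\otimes\psi$ lie in $\mathcal C$, and $[\hat H,T]=0$ on them.

The commutator is a differential operator in $\xi$, so its coefficients vanish on $\mathcal D'_\perp$. It therefore also vanishes on any smooth function of $\xi$ times a vector of $\mathcal D'_\perp$.

*Formal solution.* We work with formal power series in $g$ whose coefficients are polynomials in $\xi$ with values in $\mathcal D_\perp$. Since $g(T-ip_\ell)=\sqrt M\partial_\xi+O(g)$, the constraint

$$(T-ip_\ell)\Xi=0$$

has a unique solution with any given initial value $\Xi|_{\xi=0}=\psi$. Take $\psi$ with coefficients in $\mathcal D'_\perp$. Then $\Xi$ takes values in $\mathcal D'_\perp$, and $(\hat H-\mathcal E)\Xi$ also solves the constraint for any scalar series $\mathcal E$. It therefore vanishes if it vanishes at $\xi=0$.

Using the constraint twice to eliminate $\partial_\xi^2\Xi$, this condition becomes $\mathfrak h\psi=\mathcal E\psi$, with

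$$\mathfrak h=H_\perp+gV_3(\eta_\perp)+g^2V_4(\eta_\perp)+\tfrac12J^{-1}B-\tfrac12\big[J^{-1}(T_\perp-ip_\ell)\big]^2 .\tag{5.5}$$

Here $J^{-1}=g/\sqrt M+\dots$ is a formal series. Every coefficient of $\mathfrak h-H_\perp$ preserves $\mathcal D_\perp$. The Rayleigh–Schrödinger recursion thus produces $\psi=\Omega+O(g)$, with coefficients in $\mathcal D'_\perp$, and $\mathcal E=E^{(1)}+O(g)$. The symmetry $(g,\eta_\perp)\to(-g,-\eta_\perp)$ of (5.5) shows that $\mathcal E$ is a series in $\lambda$.

*Approximate eigenvectors.* The series $\Xi$ is not normalizable. Let $\Gamma$ be a primitive of $\gamma$, and define

$$\Psi=g(T-ip_\ell)(\Gamma\Xi)=gJ\gamma\,\Xi,\qquad\Phi=(\hat H-\mathcal E)(\Gamma\Xi)=-\gamma\,\partial_\xi\Xi-\tfrac12\gamma'\,\Xi .$$

All coefficients of $\Psi$ and $\Phi$ lie in $\mathcal C$. Since $\hat H$ and $T$ commute,

$$(\hat H-\mathcal E)\Psi=g(T-ip_\ell)\Phi .\tag{5.6}$$

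Truncate the three series after order $g^n$. Equation (5.6) then holds up to a vector of norm $O(g^{n+1})$, because $\hat H$ and $gT$ are polynomials in $g$. The orthogonal projection $\Pi_\ell$ on the sector $\ell$ commutes with $\hat H$ and annihilates the right-hand side. Appendix B shows that $\|\Pi_\ell\Psi^{[n]}\|^2\ge g/C$. Hence

$$\big\|(\hat H-\mathcal E^{[n]})\Pi_\ell\Psi^{[n]}\big\|\le C_n\,g^{n+1/2}\,\big\|\Pi_\ell\Psi^{[n]}\big\| .\tag{5.7}$$

So $\hat H$ has an eigenvalue in the sector $\ell$ within $O(g^{n+1/2})$ of $\mathcal E^{[n]}$. By (5.3) it is the lowest one. As $n$ is arbitrary, we have proved our first main result.

**Theorem 1.** *For each $R>\pi$ and $\ell\in\mathbb Z$ there are finite coefficients $E_\ell^{(j)}(R)$, determined by (5.5), such that for every $n\ge1$, as $\lambda\to0$,*

$$E_\ell(R,\lambda)=\frac{S(f)}\lambda+E^{(1)}(R)+\sum_{j=2}^n\lambda^{j-1}E^{(j)}_\ell(R)+O(\lambda^n).\tag{5.8}$$

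### 5.3 The 2-loop term

For a function $F(J)$ we have

$$[H_\perp,F]=F'B-\tfrac12\|u_0'\|^2F'',\qquad[B,F]=-\|u_0'\|^2F' .$$

Conjugating (5.5) with $(gJ)^{1/2}$ therefore removes the term $J^{-1}B$. This leaves the familiar collective-coordinate form [6]

$$H_\perp+gV_3+g^2\Big[V_4-\frac{\|f''\|^2}{8M^2}-\frac{(T_\perp-ip_\ell)^2}{2M}\Big]+O(g^3).\tag{5.9}$$

Wick ordering with respect to $\Omega$ gives $\langle V_4\rangle=\frac34\int I^2$. It also splits $V_3$ into a Wick cube and the linear term $3\int fI\eta_\perp$. The second-order shift due to $V_3$ is $-\int_0^\infty\langle V_3(t)V_3(0)\rangle\,dt$. We evaluate it by Wick's theorem, using $\int_0^\infty\mathcal G\,dt=\frac12L^{-1}$.

For the last term of (5.9), $\langle T_\perp\rangle=0$ because $\Omega$ is real. With $x_j=\langle u_j,\eta\rangle$,

$$T_\perp\Omega=-\tfrac12\sum_{i,j\ge1}(\nu_i-\nu_j)\langle u_i,u_j'\rangle\,x_ix_j\,\Omega .$$

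The relation $[\partial,L]=6ff'$ gives $(\nu_j^2-\nu_i^2)\langle u_i,u_j'\rangle=6\langle u_i,ff'u_j\rangle$. Consequently

$$\|T_\perp\Omega\|^2=\frac92\sum_{i,j\ge1}\frac{\langle u_i,ff'u_j\rangle^2}{\nu_i\nu_j(\nu_i+\nu_j)^2} .$$

Writing this sum in terms of $\mathcal G$ and collecting the terms, we obtain

$$\boxed{\begin{aligned}E_\ell^{(2)}={}&\frac34\int I^2dx-\frac92\langle fI,L^{-1}fI\rangle-6\int_0^\infty\!dt\iint f(x)f(y)\,\mathcal G(t;x,y)^3\,dx\,dy\\&+\frac9M\int_0^\infty\!t\,dt\iint(ff')(x)\,(ff')(y)\,\mathcal G(t;x,y)^2\,dx\,dy-\frac{\|f''\|^2}{8M^2}+\frac{\pi^2\ell^2}{2MR^2}.\end{aligned}}\tag{5.10}$$

Every term is finite, since $V_3\Omega$, $V_4\Omega$ and $T_\perp\Omega$ lie in $\mathcal D_\perp$. Equations (4.1)–(4.6) supply all the ingredients, and none of the transcendental Lamé eigenvalues is needed.

### 5.4 The critical region $R\approx R_0$

Now let $|R-\pi|\le D\lambda^{2/3}$ with $D$ fixed, and take $N=1$ in section 3. The functions $A=A_1$ and $d=d_1$ are analytic for $0<R<3\pi$.

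For $R<\pi$, $A+\omega_1$ is the 1-loop energy, whose series is given in [3]. To evaluate $d$ we use $z_\Lambda=\frac1{2\pi}\ln(\sqrt2\pi\Lambda/R)+o(1)$. With Euler's constant $\gamma_E$, the results are

$$\begin{aligned}A&=-\frac{11\pi}{12R}+\frac R{4\pi}\Big(1-\gamma_E-\ln\frac{\sqrt2R}\pi\Big)+\sum_{n=3,5,\dots}\Big(\omega_n-p_n+\frac1{2p_n}\Big),\\ d&=\frac1{2\pi}\Big(\gamma_E-2+\ln\frac{\sqrt2R}\pi\Big)+\frac1R\sum_{n=3,5,\dots}\Big(\frac1{\omega_n}-\frac1{p_n}\Big).\end{aligned}\tag{5.11}$$

Define

$$\varepsilon=\Big(\frac{3\lambda}{4R}\Big)^{1/3},\qquad\tau=\frac{\pi^2/R^2-1+3\lambda d}{\varepsilon^2},\qquad E_*=\frac R{4\lambda}+A+\tfrac34\lambda Rd^2 .\tag{5.12}$$

The variable $\tau$ stays bounded. Write $\phi_<=\phi_y/s$, where $s=\sqrt\varepsilon$ and $\phi_y=\sqrt{2/R}\,(y_1\cos p_1x+y_2\sin p_1x)$. Since $\int\phi_y^4=3|y|^4/(2R)$, equation (3.3) becomes

$$H-E_*=H_>+\tfrac12s^2h+\sum_{j=1}^4s^{j+2}Z_j,\qquad h=-\nabla_y^2+\tau|y|^2+|y|^4,\tag{5.13}$$

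$$Z_1=\frac{4R}3\int\phi_y^3\chi,\quad Z_2=2R\int\phi_y^2[\chi^2],\quad Z_3=\frac{4R}3\int\phi_y[\chi^3],\quad Z_4=\frac R3\int\big([\chi^4]+6d[\chi^2]\big).$$

Translations rotate $y$. Let $e_\ell(\tau)$ be the lowest eigenvalue of $h$ with angular momentum $\ell$. It is simple within this sector and real analytic in $\tau$.

*Lower bound.* Fix a small $\delta$. For $\|v\|\le\delta$ we use (3.6). Its negative terms are at most $C\varepsilon^3|y|^6+C\varepsilon^4(1+|y|^4)$, and the first of these is at most $C\delta^2\varepsilon|y|^4$. For $\|v\|>\delta$ we use (3.7). Its quartic term equals $\varepsilon|y|^4/6$ and dominates the quadratic and logarithmic terms as $\lambda\to0$.

Hence $\mathcal V=E_*+\frac12\varepsilon w_\varepsilon(|y|)$, where

$$w_\varepsilon\ge|y|^4/6-C,\qquad w_\varepsilon-\tau|y|^2-|y|^4\to0\quad\text{locally uniformly}.$$

Normalized functions on which the forms $-\nabla_y^2+w_\varepsilon$ stay bounded are precompact in $L^2$. Lower semicontinuity and the min-max principle then bound the eigenvalues of these forms below by those of $h$, up to $o(1)$. Since $H_>$ has a gap of order one, (3.5) gives

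$$E_\ell'\ge E_*+\tfrac12\varepsilon e_\ell(\tau)+\varepsilon/C .\tag{5.14}$$

*Approximate eigenvectors.* We solve the eigenvalue equation for (5.13) by a series $\sum s^n\Psi_n$ in the sector $\ell$, treating $R$ and $\tau$ as parameters. We start from the eigenfunction of $h$ times the vacuum of $H_>$.

At order $s^n$, the component orthogonal to this vacuum determines the corresponding part of $\Psi_n$ by inverting $H_>$. The vacuum component determines the energy coefficient by its solvability condition. It then determines the vacuum part of $\Psi_{n-2}$ through the reduced resolvent of $h$.

By induction, each $\Psi_n$ is a finite sum of Schwartz functions of $y$ times finite-particle vectors in $\mathrm{Dom}\,H_>$. It therefore lies in $\mathcal C$, with bounds locally uniform in $R$ and $\tau$. Truncation gives residuals of arbitrarily high order in $s$, and (5.14) identifies the approximated eigenvalue as $E_\ell$. The symmetry $(s,\chi)\to(-s,-\chi)$ removes the odd powers of $s$.

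*Coefficients.* The vacuum expectations of the $Z_j$ vanish. Through order $s^8$, the correction to $\frac12\varepsilon e_\ell$ is the expectation in $\Psi_0$ of

$$-s^6Z_1H_>^{-1}Z_1+\tfrac12s^8Z_1H_>^{-1}(h-e_\ell)H_>^{-1}Z_1-s^8Z_2H_>^{-1}Z_2 .$$

The operator $Z_1$ couples only to the two normalized real modes $x_c,x_s$ with $|n|=3$:

$$Z_1=\tfrac23(F_1x_c+F_2x_s),\qquad F_1+iF_2=(y_1+iy_2)^3 .$$

The first term is thus $-2\varepsilon^3\langle|y|^6\rangle/(9\omega_3^2)$. For the second we use

$$\sum_a\langle F_a(h-e_\ell)F_a\rangle=\sum_a\langle|\nabla F_a|^2\rangle=18\langle|y|^4\rangle ,$$

and obtain $2\varepsilon^4\langle|y|^4\rangle/\omega_3^3$.

The matrix elements of $2R\phi_y^2$ between Fourier modes have modulus $2|y|^2$ on the diagonal and $|y|^2$ between $n$ and $n\pm2$. The third term is therefore

$$-2\varepsilon^4\langle|y|^4\rangle\sum_{n=3,5,\dots}\Big[\frac1{\omega_n^3}+\frac1{\omega_n\omega_{n+2}(\omega_n+\omega_{n+2})}\Big].$$

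Adding the three terms proves our second main result.

**Theorem 2.** *Fix $D$ and $\ell$. Uniformly for $|R-\pi|\le D\lambda^{2/3}$, the difference $E_\ell-E_*$ has a complete asymptotic expansion in powers of $\varepsilon$, with coefficients depending on $R$ and $\tau$. It begins*

$$\boxed{E_\ell=E_*+\frac\varepsilon2\,e_\ell(\tau)-\frac{2\varepsilon^3}{9\omega_3^2}\langle|y|^6\rangle-2\sigma\varepsilon^4\langle|y|^4\rangle+O(\lambda^{5/3}),}\tag{5.15}$$

*where the moments are taken in the eigenstate of $h$ and*

$$\sigma=\sum_{n=3,5,\dots}\Big[\frac1{\omega_{n+2}^3}+\frac1{\omega_n\omega_{n+2}(\omega_n+\omega_{n+2})}\Big].$$

The single function $e_\ell$ determines both moments. We have $\langle|y|^2\rangle=e_\ell'$, and the virial identities for $r\partial_r$ and $r^3\partial_r$, with $r=|y|$, give

$$\langle|y|^4\rangle=\tfrac13(e_\ell-2\tau e_\ell'),\qquad\langle|y|^6\rangle=\tfrac15\big(3e_\ell e_\ell'-4\tau\langle|y|^4\rangle+2-2\ell^2\big).\tag{5.16}$$

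### 5.5 The sector $R<R_0$

Here ordinary perturbation theory applies [17], and we include it for completeness. Take $N=-1$, so that there are no low modes. Equations (3.5) and (3.6) supply the gap, and the Rayleigh–Schrödinger vectors for $H_>+Y(0)$ lie in $\mathcal C$. The series in $\lambda$ is therefore asymptotic, and it begins

$$E_0=\frac R{4\lambda}+A+\omega_1+\frac{3\lambda R}4\Big(d+\frac1{R\omega_1}\Big)^2+O(\lambda^2).\tag{5.17}$$

### 5.6 The limits $R\to R_0$ and $R\to\infty$

The following comparisons are checks on the coefficients. They are not used in the proofs.

As $R\downarrow\pi$, the mode $u_1$ dominates $I$ and $\mathcal G$, and $\nu_1^2\simeq4(R-\pi)/\pi$. In units of $3/(8\pi\nu_1^2)$, the six terms of (5.10) tend to $\frac34$, $-\frac94$, $-\frac12$, $0$, $-1$ and $4\ell^2$. Thus

$$E^{(2)}_\ell\simeq\frac{3(4\ell^2-3)}{32(R-\pi)} .$$

The same pole follows from (5.15) and the large negative $\tau$ expansion

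$$e_\ell=-\frac{\tau^2}4+\sqrt{2|\tau|}+\frac{4\ell^2-3}{2|\tau|}+\dots$$

For $\tau\to+\infty$, the expansion $e_0=2\sqrt\tau+2/\tau+\dots$ reproduces the term $\omega_1$ and the pole in (5.17).

As $R\to\infty$ at fixed $x$, (4.5) becomes

$$I=\frac1{4\sqrt3}\,\mathrm{sech}^2\frac x{\sqrt2}\,\tanh^2\frac x{\sqrt2}-\frac3{8\pi}\,\mathrm{sech}^4\frac x{\sqrt2} .$$

On the line this gives $6\int I^2=\frac{\sqrt2}{70}(1-4\sqrt3/\pi+54/\pi^2)$, in agreement with the vertex $V_{\mathcal{II}}$ of [8]. The first five terms of (5.10) are the finite-radius counterparts of the five terms of [7]. As on the line, the $\mathcal G^3$ term contains the 2-loop vacuum energy density, which must be subtracted to extract an infinite-volume mass.

## 6 Discussion of physical implications

The cusp of the 1-loop energy comes from the zero-point energy of the soft modes. This is $\omega_1$ below $R_0$ and $\nu_1/2$ above it. Theorem 2 shows that these two square roots are asymptotes of one analytic function, $\frac12\varepsilon e_0(\tau)$. The smoothing proposed in [3] therefore takes place, over an interval of width proportional to $\lambda^{2/3}$.

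At $R=R_0$ we have $\tau=4\pi d\,\varepsilon$, and $A(\pi)$ is the 1-loop energy. Hence

$$E_0(R_0,\lambda)=\frac\pi{4\lambda}+A(\pi)+\frac{e_0(0)}2\Big(\frac{3\lambda}{4\pi}\Big)^{1/3}+O(\lambda^{2/3}).\tag{6.1}$$

The uncertainty principle and a Gaussian trial function give $3\cdot4^{-1/3}\le e_0(0)\le\frac32\,4^{1/3}$. With the known value $e_0(0)\approx2.3448$ [20], the new term is about $0.727\,\lambda^{1/3}$. It is positive, and no finite number of loops produces it.

For $R>R_0$ the exact ground state is translation invariant. The circle of classical kinks appears as a band of levels

$$E_\ell-E_0=\frac{\lambda\pi^2\ell^2}{2MR^2}+O(\lambda^2).$$

The inertial mass is thus $M/\lambda$. It is smaller than the classical energy, since $S(f)-M=R(1-2c)/4>0$. In the critical region the spacing of the band grows to order $\lambda^{1/3}$.

## 7 Conclusion

For every fixed radius, including the critical one, we have obtained a complete weak-coupling expansion of the exact ground state energy of the twisted $\phi^4$ model. In the kink sector this proves the 1-loop formula of [3] with error $O(\lambda)$ and adds the explicit 2-loop term. Near $R_0$ it replaces the cusp by the scaling function of a quartic oscillator.

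Our remainder estimates are not shown to be uniform as $R\to\infty$. In the intermediate range $\lambda^{2/3}\ll|R-R_0|\ll1$ we have compared coefficients but have not proved a uniform bound. Whether the series are Borel summable also remains open.

## Appendix A. Elimination of the high modes

We use Nelson's argument [17]. Suppose that $Y$ and $Y_\Lambda$, for $\Lambda\ge2$, are Gaussian polynomials of degree at most four, and that

$$Y_\Lambda\ge-b\ln^2\Lambda,\qquad\langle(Y-Y_\Lambda)^2\rangle^{1/2}\le a\Lambda^{-1/4},\qquad a\ge2 .$$

Choose $\Lambda=(ae^j)^4$ with $j=0,1,\dots$ By (iv),

$$\mathrm{Prob}\big(Y\le-1-16b(\ln a+j)^2\big)\le C\exp(-e^{j/2}/C).$$

Summing over $j$ gives

$$\ln\langle e^{-tY}\rangle\le C(b,t_0)\ln^2a\qquad(0<t\le t_0).\tag{A.1}$$

In both applications, $Y_\Lambda$ is obtained by replacing $[\chi^j]$ by $[\chi_\Lambda^j]$. The variance $\varsigma$ of $\chi_\Lambda(x)$ is at most $C\ln\Lambda$. The covariances of $\chi$ and $\chi_\Lambda$ are bounded in $L^6$ by the Hausdorff–Young inequality, and they differ by $O(\Lambda^{-1/2})$ in $L^2$. For $j\le4$, the replacement therefore changes $\int w[\chi^j]$ by at most $C\|w\|_\infty\Lambda^{-1/4}$ in root mean square, uniformly in $N$.

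*Proof of (3.6).* Completing the square gives

$$\tfrac14H_>+g^{-1}\!\int v^3\chi\ge-2g^{-2}\omega_*^{-2}\|\Pi_>v^3\|^2 .$$

Next, $\frac32v^2\chi^2+gv\chi^3+\frac14g^2\chi^4\ge\frac1{12}g^2\chi^4$. The integrand of $Y_\Lambda(v)$ is consequently at least

$$\tfrac1{12}g^2\chi_\Lambda^4-3g^2(\varsigma+|d_N|)\chi_\Lambda^2-3\varsigma(v^2+g^2|d_N|)\ge-27g^2(\varsigma+|d_N|)^2-3\varsigma(v^2+g^2|d_N|).$$

For bounded $\|v\|_\infty$, (A.1) thus holds for $Y=Y(v)$ with fixed $a$ and $b$. Since $\langle Y\rangle=0$, the Cauchy–Schwarz inequality and (iv) give

$$\langle e^{-tY}\rangle\le1+\tfrac12t^2\langle Y^2(1+e^{-tY})\rangle\le1+Ct^2\langle Y^2\rangle .$$

Apply (3.2) to $\frac14H_>$ with $t=8/\omega_*$. This gives $\frac14H_>+Y\ge-C\langle Y^2\rangle/\omega_*$. Finally, $\langle Y^2\rangle^{1/2}\le C(\|v\|_\infty^2+g^2+g^2|d_N|)$, which proves (3.6).

*Proof of (3.7).* At fixed $v$, take

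$$Y=\frac\lambda4\int:\!\phi^4\!:-\frac{\|v\|^4}{8Rg^2} .$$

With $\varphi=\phi_<+\chi_\Lambda$ and $r=\varsigma-d_N$, the cut-off Wick power is

$$\varphi^4-6r\varphi^2+3r^2\ge\tfrac12\varphi^4-15r^2 .$$

Also $\int\varphi^4\ge\|\varphi\|^4/R\ge\|\phi_<\|^4/R$. So (A.1) holds with fixed $b$ and $a=Cg^{-1}(2+\|v\|_\infty)^3$. Applying (3.2) to $\frac12H_>$ with a fixed $t\ge4/\omega_*$ proves (3.7).

Integrating these bounds over $\phi_<$ gives (3.5).

## Appendix B. Regularity and norm of the kink states

Let $T_1$ generate translations of $\eta$, so that $T=g^{-1}\sqrt M\partial_\xi+T_1$. It commutes with $H_0$ and $\mathcal N$, and $|T_1|\le H_0$. Define

$$\mathcal D_b=\{\Psi:\ T_1^j\Psi\in C^\infty(\mathcal N)\text{ for }0\le j\le b\},\qquad\mathcal D=\bigcap_b\mathcal D_b,\qquad\mathcal D'=(H_0+1)^{-1}\mathcal D\subset\mathcal C .$$

The commutator of $T_1$ with a Wick monomial, or with a smeared field or momentum, only differentiates its smooth coefficient. By (i), these operators preserve every $\mathcal D_b$. The commutator of $H_0$ with a smeared field or momentum is again of that type. These operators and $T_1$ therefore also preserve $\mathcal D'$. Both $\hat HT$ and $T\hat H$ are then defined on $\mathcal D'$, and they agree by translation invariance.

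Put

$$\mathcal D_\perp=\{\psi:\gamma\otimes\psi\in\mathcal D\},\qquad\mathcal D'_\perp=\{\psi:\gamma\otimes\psi\in\mathcal D'\}.$$

The operators $J$, $B$, $T_\perp$ and the Wick monomials in $\eta_\perp=\eta-\xi u_0$ are polynomials in the operators just considered. They commute with $\xi+\partial_\xi$, whose kernel is $\gamma\otimes\mathcal H_\perp$. Moreover, $\tilde H=H_2+\frac12\xi^2-\frac12$ acts on this kernel as $H_\perp$. It has the form $H_0+\tilde Q$, where $\tilde Q$ preserves every $\mathcal D_b$. This proves the first and third properties of section 5.2.

For the second property, let $\psi$ be $\Omega$ or, once that case is settled, the reduced resolvent applied to a vector of $\mathcal D_\perp$. By (ii), $\Psi=\gamma\otimes\psi$ lies in $\mathcal D_0$. It solves $(\tilde H-E^{(1)})\Psi=F$ with $F\in\mathcal D$, so

$$\Psi=(H_0+1)^{-1}\big[F+(E^{(1)}+1-\tilde Q)\Psi\big].$$

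Since $|T_1|\le H_0$, the resolvent maps $\mathcal D_b$ into $\mathcal D_{b+1}$. Induction gives $\Psi\in\mathcal D$, and the same equation then gives $\Psi\in\mathcal D'$.

It remains to estimate the projected norm. We have

$$\|\Pi_\ell\Psi^{[n]}\|^2=\frac g{2R}\int_{-R/g}^{R/g}\big\langle\Psi^{[n]},e^{gt(T-ip_\ell)}\Psi^{[n]}\big\rangle\,dt .$$

The operator $e^{gtT}$ is the product of $e^{gtT_1}$ and the displacement of $\eta$ by $(f(\cdot+gt)-f)/g$. As $g\to0$ it converges strongly to $e^{t\sqrt M\partial_\xi}$, while $\Psi^{[n]}\to\sqrt M\,\gamma\otimes\Omega$.

The kink is positive on $(0,R)$, so its first Fourier coefficient is nonzero. For $|gt|\le R$, the displacement therefore moves the two lowest Fourier components of $\eta$ by at least $|t|/C$. These components have bounded fourth moments in $\Psi^{[n]}$, and $e^{gtT_1}$ only rotates them. By Chebyshev's inequality, the integrand is at most $C/(1+t^2)$ in modulus. Dominated convergence gives

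$$\lim_{g\to0}\frac{\|\Pi_\ell\Psi^{[n]}\|^2}g=\frac M{2R}\iint\gamma(\xi)\,\gamma(\xi+\sqrt M\,t)\,d\xi\,dt=\frac{\pi\sqrt M}R>0 .$$
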